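\documentclass[11pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[bookmarks=false,pdfborder={0 0 0}]{hyperref}

\def\defn#1{{\sf #1}}
\newcommand{\lt}{\ell_T}
\newcommand{\ip}[2]{(#1\mid #2)}
\DeclareMathOperator{\Red}{Red}
\DeclareMathOperator{\Fix}{Fix}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Hurwitz transitivity in finite Coxeter groups]{A short proof of Hurwitz transitivity\\ in finite Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baumeister, Gobet, Roberts and Wegener proved that the reduced reflection decompositions of an element of a finite Coxeter group form one Hurwitz orbit exactly when the element is a parabolic quasi-Coxeter element. We give a short proof of this theorem that needs no computer in any type. An observation on regular polygons reduces it to counting the values of a linear form on the orbit of one vector.
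\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the dual approach to a Coxeter group $W$, which goes back to Bessis \cite{Be03} and to Brady and Watt \cite{BW02}, one takes the set $T$ of all reflections as a generating set. This point of view underlies dual braid monoids and noncrossing partition lattices. It also calls for an analogue of Matsumoto's Lemma: can any two shortest decompositions of an element into reflections be connected by relations of the form $ab=(aba)a$?

These relations come from an action of the braid group $\mathcal B_m$ on $T^m$, the \defn{Hurwitz action}, given on the standard generators by
$$\sigma_i\cdot(t_1,\dots,t_m)=(t_1,\dots,t_{i-1},\,t_it_{i+1}t_i,\,t_i,\,t_{i+2},\dots,t_m).$$
The question is thus whether this action is transitive on the set $\Red_T(w)$ of shortest decompositions of $w$. The answer is positive for Coxeter elements \cite{Be03,IS10,BDSW14}. Voigt \cite{Voi85} treated a larger class of elements in the simply laced types, and Dubrovin and Mazzocco \cite{DM00} determined the orbits of generating triples, up to conjugation, in rank three.

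For finite groups the full answer is due to Baumeister, Gobet, Roberts and Wegener. They call $w$ a \defn{parabolic quasi-Coxeter element} if some member of $\Red_T(w)$ generates a parabolic subgroup. Our purpose is to give a simpler proof of their result.

\begin{theorem}[{\cite[Theorem 1.1]{BGRW17}}]\label{main}
Let $W$ be a finite Coxeter group with set of reflections $T$, and let $w\in W$. Then $\Red_T(w)$ is a single Hurwitz orbit if and only if $w$ is a parabolic quasi-Coxeter element.
\end{theorem}

Since Hurwitz moves preserve the generated subgroup, one obtains at once:

\begin{corollary}[{\cite[Theorem 1.2]{BGRW17}}]
If one member of $\Red_T(w)$ generates $W$, then all of them do.
\end{corollary}

The difficult direction is transitivity. In \cite{BGRW17} it is proved type by type, with the help of root lattices and with computer calculations in types $D_4$, $D_5$, $E_6$, $E_7$, $E_8$, $F_4$, $H_3$ and $H_4$. Wegener and Yahiatene \cite[Theorem 1.4]{WY23} later gave a uniform proof for Weyl groups, using the Bruhat graph and Dyer's theory of reflection subgroups. Their theorem does not cover $H_3$ and $H_4$, and we know of no earlier proof of Theorem~\ref{main} that avoids a computer.

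The proof below rests on one lemma. Fix a vector $x$ and call $\ip xy$ the height of $y$. If no reflection occurring in a Hurwitz orbit fixes $x$, then some decomposition in that orbit leads from $x$ to $wx$ through strictly decreasing heights. For a suitable $x$ there are too few heights for this to happen. So every orbit meets the stabilizer of $x$, and induction applies. We use no lattices, no Bruhat graph and no earlier transitivity theorem. The argument is not entirely case-free: the final count is made once for all Weyl groups, once for $H_3$ and once for $H_4$.

Several ideas are borrowed. The easy direction, and the plan of finding a common reflection and then using induction, are taken from \cite{BGRW17}. Lemma~\ref{descent} is a variant of the straightening of paths in the Bruhat graph due to Baumeister, Dyer, Stump and Wegener \cite[Proposition 2.2]{BDSW14}. That technique is also used in \cite{WY23}, which is the closest earlier work. Lemma~\ref{corank}(a) is known (see \cite[Theorem 1.5]{BGRW17} and \cite[Theorem 1.3]{WY23}), and our proof of it uses the exchange step of Dyer's algorithm \cite[Proposition 3.7]{Dy90}. Galois conjugation was applied to Coxeter elements by Reiner, Ripoll and Stump \cite{RRS17}. The new ingredient is the count of heights, which reaches the non-crystallographic groups as well.

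Sections~\ref{sec:dual} and~\ref{sec:roots} fix notation and list the classical facts that we quote. In Section~\ref{sec:parab} we study parabolic subgroups and prove the easy direction. Section~\ref{sec:heights} contains the lemma on heights, and Section~\ref{sec:proof} completes the proof.

\section{Dual Coxeter systems and Hurwitz moves}\label{sec:dual}

\subsection{Reduced decompositions and parabolic subgroups}
Throughout, $(W,S)$ is a finite Coxeter system of rank $n$, and $T$ is the set of conjugates of elements of $S$. The \defn{labels} of $W$ are the orders of the products of two distinct elements of $S$. We write $\lt(w)$ for the least number of reflections with product $w$. The set $\Red_T(w)$ of \defn{reduced decompositions} consists of the tuples in $T^{\lt(w)}$ with product $w$.

As in \cite{BGRW17}, a \defn{simple system} is a set $S'\subseteq T$ of $n$ reflections such that $(W,S')$ is a Coxeter system. A subgroup is \defn{parabolic} if it is generated by a subset of some simple system. It is \defn{classically parabolic} if it is conjugate to a subgroup generated by a subset of $S$. The two notions agree by Corollary~\ref{same} below.

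\subsection{Hurwitz moves}
We write $\sim$ for Hurwitz equivalence. A reflection \defn{occurs} in a Hurwitz orbit if it is an entry of some tuple in the orbit. The following statements are immediate from the formula for $\sigma_i$.
\begin{enumerate}
\item[(H1)] Equivalent tuples generate the same subgroup.
\item[(H2)] The move $\sigma_i^{-1}$ shifts $t_{i+1}$ one place to the left without changing it. Hence any subsequence of a tuple can be brought to the front unchanged.
\item[(H3)] The first entry of $\sigma_1\cdots\sigma_{i-1}\cdot(t_1,\dots,t_m)$ is $gt_ig^{-1}$, where $g=t_1\cdots t_{i-1}$.
\item[(H4)] We have $\sigma_1^k\cdot(a,b)=((ab)^ka,(ab)^{k-1}a)$. As $k$ varies, the first entry runs through all reflections of the dihedral group $\langle a,b\rangle$.
\end{enumerate}

\section{Roots and angles}\label{sec:roots}

Let $V$ be the geometric representation of $W$, a Euclidean space of dimension $n$. Let $\Phi$ be the set of roots, all of length $1$, so that $s_\alpha(v)=v-2\ip v\alpha\alpha$. Every orthogonal reflection lying in $W$ is of the form $s_\alpha$ with $\alpha\in\Phi$ \cite[1.14]{Hu90}. A \defn{base} is a linearly independent set $\Delta\subseteq\Phi$ such that every root is a combination of $\Delta$ with all coefficients of the same sign. A vector $v$ is \defn{dominant} for $\Delta$ if $\ip v\alpha\geq0$ for all $\alpha\in\Delta$. We write $\Fix(w)$ for the fixed space of $w$, and $C_W(E)$ for the pointwise stabilizer of $E\subseteq V$.

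We quote four classical facts. They also apply to any subgroup generated by reflections, since such a subgroup is a finite Coxeter group acting on the span of its roots.

\begin{enumerate}
\item[(F1)] The classically parabolic subgroups are exactly the groups $C_W(E)$. In particular, each $C_W(E)$ is generated by reflections \cite[1.12]{Hu90}.
\item[(F2)] All bases are conjugate under $W$. Given a base, each $W$-orbit in $V$ contains exactly one dominant vector \cite[1.4, 1.12]{Hu90}.
\item[(F3)] A linearly independent set of roots is a base if and only if its reflections generate $W$ and any two of its members form an angle $\pi-\pi/m$ for some integer $m\geq2$ (see \cite[5.3, 5.4]{Hu90} or \cite[Theorem 4.4]{Dy90}).
\item[(F4)] (Carter's Lemma.) The roots of a reduced decomposition of $w$ form a basis of $\Fix(w)^\perp$. A reflection is an entry of some reduced decomposition of $w$ if and only if it lies in $C_W(\Fix(w))$ (see \cite[Lemmas 2 and 3]{Ca72} and \cite[Lemma 1.2.1]{Be03}).
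\end{enumerate}

By (F1), any two distinct reflections lie in a classically parabolic subgroup of rank two. Therefore:
\begin{equation}\label{angles}
\text{if $\alpha,\beta\in\Phi$ and $\alpha\neq\pm\beta$, then the order of $s_\alpha s_\beta$ divides a label of $W$.}
\end{equation}
From the classification we need only that an irreducible group of rank at least $3$ either has all its labels at most $4$, or is of type $H_3$ or $H_4$ \cite[2.7]{Hu90}.

\section{Parabolic subgroups and the necessary condition}\label{sec:parab}

\begin{lemma}\label{corank}
Let $x\in V$ be nonzero, and let $P$ be a subgroup generated by reflections whose roots span $x^\perp$. Suppose that $W=\langle P,s_\beta\rangle$ for some root $\beta$.
\begin{enumerate}
\item[(a)] The group $P$ is classically parabolic, and hence $P=C_W(x)$.
\item[(b)] If all labels of $W$ are at most $4$, then $P$ has a base $\Delta_P$ such that $\Delta_P\cup\{\beta\}$ is a base of $W$.
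\end{enumerate}
\end{lemma}

\begin{proof}
We have $\ip x\beta\neq0$, because $W$ fixes no nonzero vector. By (F2), there is a base $\Delta_P$ of $P$ with $\ip\beta\gamma\leq0$ for all $\gamma\in\Delta_P$. For such a $\gamma$, let $m$ be the order of $s_\beta s_\gamma$. The angle between $\beta$ and $\gamma$ is then $\pi-k\pi/m$, where $1\leq k\leq m/2$ and $k$ is prime to $m$. If $k=1$ for every $\gamma$, then $\Delta_P\cup\{\beta\}$ is a base of $W$ by (F3), and so $P$ is classically parabolic by (F2).

In the situation of (b), we have $m\leq4$ by \eqref{angles}, and this forces $k=1$.

For (a), we may choose $\beta$ so that $|\ip x\beta|$ is minimal subject to $W=\langle P,s_\beta\rangle$. Suppose that $k>1$ for some $\gamma$. The dihedral group $\langle s_\gamma,s_\beta\rangle$ has a root $\beta'$ at an angle $\pi/m$ from $\gamma$, and it is generated by $s_\gamma$ and $s_{\beta'}$. Thus $W=\langle P,s_{\beta'}\rangle$. As $x$ is orthogonal to $\gamma$,
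$$|\ip x{\beta'}|=\frac{\sin(\pi/m)}{\sin(k\pi/m)}\,|\ip x\beta|<|\ip x\beta|,$$
which contradicts the choice of $\beta$.
\end{proof}

\begin{corollary}\label{same}
If $n$ reflections generate $W$, then every subset of them generates a classically parabolic subgroup. In particular, parabolic and classically parabolic subgroups are the same.
\end{corollary}

\begin{proof}
The $n$ roots span $V$, so they are linearly independent. Remove the generators one at a time, and apply Lemma~\ref{corank}(a) at each step to the group generated before the removal. By (F1), a classically parabolic subgroup of a classically parabolic subgroup is classically parabolic in $W$. This proves the first statement, and applying it to a simple system shows that parabolic subgroups are classically parabolic. The converse holds because conjugates of $S$ are simple systems.
\end{proof}

We can now prove one direction of Theorem~\ref{main}.

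\begin{corollary}\label{necessary}
If $\Red_T(w)$ is a single Hurwitz orbit, then $w$ is a parabolic quasi-Coxeter element.
\end{corollary}

\begin{proof}
By (F4), the reflections occurring in the orbit are exactly those of $C_W(\Fix(w))$. By (F1) they generate this group, and it is parabolic. By (H1), each tuple in the orbit already generates it.
\end{proof}

\section{Heights along a reduced decomposition}\label{sec:heights}

\begin{definition}
For $x\in V$ and $w\in W$, the set of \defn{heights} from $x$ down to $wx$ is
$$H(x,w):=\{\ip xy \;:\; y\in Wx,\ \ip xy\geq\ip x{wx}\}.$$
\end{definition}

\begin{lemma}\label{descent}
If $|H(x,w)|\leq\lt(w)$, then in every Hurwitz orbit of $\Red_T(w)$ there occurs a reflection fixing $x$.
\end{lemma}

\begin{proof}
Put $m=\lt(w)$, and let $\mathcal O$ be an orbit in which no reflection fixing $x$ occurs. For $(t_1,\dots,t_m)\in\mathcal O$ and $0\leq i\leq m$, set
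$$x_i:=t_i\cdots t_1x,\qquad h_i:=\ip x{x_i}.$$
Choose the tuple so that $h_0+\dots+h_m$ is maximal. We claim that
\begin{equation}\label{novalley}
h_i>\min(h_{i-1},h_{i+1})\qquad\text{for }0<i<m.
\end{equation}

Let $D=\langle t_i,t_{i+1}\rangle$, a dihedral group of order $2d\geq4$, and let $y=x_{i-1}$. By (H4), a power of $\sigma_i$ replaces $t_i$ by any given reflection $r\in D$. This replaces $x_i$ by $ry$ and leaves the other $x_j$ unchanged. Hence $h_i\geq\ip x{ry}$ by maximality. Moreover $ry\neq y$. Otherwise, with $g=t_1\cdots t_{i-1}$, the reflection $grg^{-1}$ would fix $gy=x$, and it occurs in $\mathcal O$ by (H3).

It follows that the images of $y$ under the rotations of $D$ and under the reflections of $D$ are the vertex sets of two disjoint regular $d$-gons on one circle. Their vertices therefore alternate. The points $x_{i-1}=y$ and $x_{i+1}=t_{i+1}t_iy$ are distinct vertices of the first polygon, so each of the two open arcs between them contains a point $ry$.

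The linear form $\ip x\cdot$ is not constant on the circle, since $t_i$ does not fix $x$. Take one of the two open arcs that avoids the point where the form is smallest. On this arc the form is strictly greater than the smaller of its values at the two ends. Thus $h_i\geq\ip x{ry}>\min(h_{i-1},h_{i+1})$ for some $r$, which is \eqref{novalley}.

Since $t_1x\neq x$, we have $h_0>h_1$. Now \eqref{novalley} gives successively
$$h_0>h_1>\dots>h_m=\ip x{w^{-1}x}=\ip x{wx}.$$
These are $m+1$ distinct elements of $H(x,w)$, a contradiction.
\end{proof}

\section{The proof of Theorem~\ref{main}}\label{sec:proof}

The induction needs a reflection that is common to two given orbits. It is supplied by the next proposition, which is proved in Subsections~\ref{sub:red}--\ref{sub:H}.

\begin{proposition}\label{meet}
Let $n\geq3$, and let $(t_1,\dots,t_n)\in\Red_T(w)$ generate $W$. After replacing this tuple by an equivalent one if necessary, a reflection of $P:=\langle t_1,\dots,t_{n-1}\rangle$ occurs in every Hurwitz orbit of $\Red_T(w)$.
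\end{proposition}

For any such tuple, let $\beta$ be a root of $t_n$, and let $x$ be a unit vector fixed by $P$ with $\ip x\beta>0$. Then $P=C_W(x)$ by Lemma~\ref{corank}(a). By Lemma~\ref{descent}, it is therefore enough to arrange that $|H(x,w)|\leq n$. Since $t_1\cdots t_{n-1}$ fixes $x$,
\begin{equation}\label{height}
\ip x{wx}=\ip x{t_nx}=1-2\ip x\beta^2.
\end{equation}

\subsection{Reducible groups}\label{sub:red}
Let $W=W_1\times W_2$ be a nontrivial decomposition of the Coxeter system, with $t_n\in W_2$. The $t_i$ lying in $W_1$ generate $W_1$, so $W_1\subseteq P$. The roots of any reduced decomposition of $w$ span $V$, so one of its entries lies in $W_1$. This proves the proposition in this case.

From now on $W$ is irreducible. Then $\beta$ is not orthogonal to the roots of all the other $t_i$, so that $0<\ip x\beta<1$.

\subsection{Labels at most $4$}
By Lemma~\ref{corank}(b) there is a base $\Delta_P\cup\{\beta\}$ of $W$, and $x$ is dominant for it. Choose $y\in Wx\setminus\{x\}$ with $\ip xy$ maximal. Applying an element of $P$, we may assume that $y$ is dominant for $\Delta_P$. By (F2) it is not dominant for the whole base, so $\ip y\beta<0$ and
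$$\ip x{t_ny}=\ip xy-2\ip y\beta\ip x\beta>\ip xy.$$
Maximality forces $t_ny=x$, that is, $y=t_nx$. By \eqref{height} we conclude that $|H(x,w)|=2\leq n$.

\subsection{The types $H_3$ and $H_4$}\label{sub:H}
The labels are $2$, $3$ and $5$. By \eqref{angles}, all inner products of roots lie in
$$A:=\Bigl\{0,\ \pm\tfrac{\sqrt5-1}4,\ \pm\tfrac12,\ \pm\tfrac{\sqrt5+1}4,\ \pm1\Bigr\}.$$
Some product $t_it_j$ has order $5$. Otherwise the inner products of the roots of $t_1,\dots,t_n$ would lie in $\frac12\mathbb Z$, and $W$ would act by integer matrices in the basis formed by these roots. This is impossible, since $W$ contains a rotation through $2\pi/5$, whose trace is irrational. By (H2) we may thus assume that $t_1t_2$ has order $5$.

\subsubsection{Type $H_3$}
Here $W$ is the symmetry group of a regular icosahedron, and $x$ lies on an axis of order $5$. After scaling, $Wx$ is the set of twelve vertices, whose heights are $\pm1$ and $\pm1/\sqrt5$. By \eqref{height} we have $\ip x{wx}>-1$, so $|H(x,w)|\leq3=n$.

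\subsubsection{Type $H_4$}
As $W$ is irreducible, one of $t_3,t_4$ does not centralize $\langle t_1,t_2\rangle$. By (H2) we may assume that it is $t_3$. Then $P$ is irreducible of rank $3$ and contains an element of order $5$, so it is of type $H_3$. The groups of types $H_3$ and $H_4$ contain $-1$ \cite[3.19]{Hu90}. Hence $-s_x\in P$ and $s_x\in W$. So $x$ is a root, and all heights lie in $A$.

If $|\ip x\beta|\leq\frac12$, then $\ip x{wx}\geq\frac12$ by \eqref{height}, and
$$H(x,w)\subseteq\Bigl\{\tfrac12,\ \tfrac{\sqrt5+1}4,\ 1\Bigr\}$$
has fewer than $n$ elements.

The only other possibility is $\ip x\beta=\frac{\sqrt5+1}4$. In a suitable orthonormal basis all roots have coordinates in $\mathbb Q(\sqrt5)$ \cite[2.13]{Hu90}. Let a bar denote the automorphism $\sqrt5\mapsto-\sqrt5$, applied to the entries of vectors and matrices. Then $g\mapsto\bar g$ is an isomorphism from $W$ onto a finite reflection group $\overline W$, and it sends $s_\alpha$ to $s_{\bar\alpha}$. It therefore preserves reduced decompositions and Hurwitz orbits, and $\bar g$ fixes $\bar x$ exactly when $g$ fixes $x$. The set $A$ is stable under the bar, and
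$$|\ip{\bar x}{\bar\beta}|=\tfrac{\sqrt5-1}4<\tfrac12.$$
The previous paragraph now gives $|H(\bar x,\bar w)|\leq3$, and we apply Lemma~\ref{descent} in $\overline W$. This completes the proof of Proposition~\ref{meet}.\qed

\subsection{The induction}

\begin{proof}[Proof of Theorem~\ref{main}]
One direction is Corollary~\ref{necessary}. We prove the other by induction on $\lt(w)$, for all finite Coxeter groups at once.

Suppose that some reduced decomposition of $w$ generates a parabolic subgroup $W'$. By (F4), the fixed space of $W'$ is $\Fix(w)$. Hence $W'=C_W(\Fix(w))$ by Corollary~\ref{same} and (F1), and by (F4) all reduced decompositions of $w$ have their entries in $W'$. Replacing $W$ by $W'$, we may assume that $(t_1,\dots,t_n)\in\Red_T(w)$ generates $W$.

There is nothing to prove for $n\leq1$. For $n=2$ the claim is (H4), since a reduced decomposition of $w$ is determined by its first entry.

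Let $n\geq3$, and choose $(t_1,\dots,t_n)$ and $P$ as in Proposition~\ref{meet}. By that proposition and (H2), an arbitrary Hurwitz orbit of $\Red_T(w)$ contains a tuple $(r,r_2,\dots,r_n)$ with $r\in P$.

By Corollary~\ref{same}, the element $u:=t_1\cdots t_{n-1}$ is a parabolic quasi-Coxeter element. The reflection $r\in P$ fixes $\Fix(u)$ pointwise, so by (F4) and (H2) there is a reduced decomposition $(r,q_2,\dots,q_{n-1})$ of $u$. Induction applied to $u$ gives
$$(t_1,\dots,t_n)\sim(r,q_2,\dots,q_{n-1},t_n).$$
The tuple on the right generates $W$ by (H1). By Corollary~\ref{same} again, its last $n-1$ entries generate a parabolic subgroup, so their product $rw$ is a parabolic quasi-Coxeter element. Induction applied to $rw$ gives
$$(r,q_2,\dots,q_{n-1},t_n)\sim(r,r_2,\dots,r_n).$$
Thus every Hurwitz orbit of $\Red_T(w)$ contains $(t_1,\dots,t_n)$.
\end{proof}

\end{document}
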